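\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Open Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\gauss}[2]{\left[\begin{smallmatrix}{#1}\\{#2}\end{smallmatrix}\right]_q}
\def\F{\mathbb F}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}

\begin{document}

\title{Subspace codes between the lifted MRD bound\\ and the packing bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_q(n,d;k)$ be the maximum number of $k$-subspaces of $\F_q^n$ at mutual subspace distance at least $d$. We show that $A_q(12,4;4)\ge q^{24}+q^{21}+q^{19}-q^{13}-q^{11}$, where the best known second term was $q^{20}$. We also improve the lower bounds for $A_q(8,4;4)$ and $A_q(16,4;4)$ for all $q$; in particular $A_2(8,4;4)\ge 5021$. For arbitrary $k$ and $d$ we construct codes that meet the packing bound up to a factor $1-q^{2k+1-n/C}$, where $C$ does not depend on $q$ or $n$. Hence the packing bound gives any prescribed number of leading terms of $A_q(n,d;k)$ as $q\to\infty$, for every sufficiently large fixed $n$.

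\medskip\noindent\textbf{Keywords:} constant--dimension code; packing bound; lifted MRD code; linearized polynomial.

\noindent\textbf{Mathematics Subject Classification:} 51E20, 05B40, 94B65.
\end{abstract}

\section{Introduction}

The subspaces of $\F_q^n$, with the distance $d(U,U')=\dim(U+U')-\dim(U\cap U')$, are used for error correction in random linear network coding \cite{KK}. A set of $k$-subspaces at mutual distance at least $d$ is a \emph{constant--dimension code} (CDC), and $A_q(n,d;k)$ is the maximum size of such a code. Throughout, $d$ is even, $4\le d\le 2k$, and $t=k-\tfrac d2+1$.

For $n\ge 2k$, lifted maximum rank distance (LMRD) codes have $q^{t(n-k)}$ codewords. The packing bound is larger by a factor $1+q^{-d/2}+\cdots$, and the known constructions that work for all $q$ recover only a small part of this difference. For instance, Cossidente, Kurz, Marino and Pavese \cite[Theorem 5.4]{CKMP} combined several CDCs to obtain $A_q(12,4;4)\ge q^{24}+q^{20}+\cdots$, whereas the packing bound is $q^{24}+q^{22}+\cdots$. Here we raise the second term of this lower bound, and for large $n$ we obtain the optimal second term for all $k$ and $d$.

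Section~\ref{sec_prelim} fixes the notation and Section~\ref{sec_known} collects the earlier results that we use or improve. The new constructions are in Sections~\ref{sec_exchange} and~\ref{sec_all}.

In Section~\ref{sec_exchange} we exchange part of an LMRD code for a larger set of codewords. For every $q$ this yields
\begin{align*}
A_q(8,4;4)&\ge q^{12}+q^2(q^2+1)^2(q^2+q+1)+q^5(q^2+q+1)+1,\\
A_q(12,4;4)&\ge q^{24}+q^{11}(q^2+1)(q^8-1)+A_q(8,4;4).
\end{align*}
It follows that no optimal code with these parameters contains an LMRD code.

In Section~\ref{sec_all} we lift all $k$-subspaces of a smaller space at once, instead of only the members of a code. This gives our main result, Theorem~\ref{thm_main}. It implies that there is a constant $C=C(k,d)$ such that, for all $q$ and all $n\ge k$,
$$
\left(1-q^{2k+1-n/C}\right)\gauss nt\Big/\gauss kt\ \le\ A_q(n,d;k)\ \le\ \gauss nt\Big/\gauss kt .
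$$
The construction is explicit, and one may take $C=\binom{2k-2}{k-1}$ if $d=4$. We do not determine $A_q(n,d;k)$ exactly; what remains open is stated at the end.

\section{Preliminaries}
\label{sec_prelim}

Dimensions are vector space dimensions over $\F_q$, maps are $\F_q$-linear unless stated otherwise, and $\gauss nk$ is the number of $k$-subspaces of $\F_q^n$. Two $k$-subspaces are at distance at least $d$ if and only if they have no common $t$-subspace. Two subspaces are \emph{disjoint} if they meet trivially. The graph of a map $f$ is $\Gamma(f)=\{(x,f(x))\}$.

Let $L$ be a finite extension of $\F_q$ and let $x_1,\dots,x_t$ be a basis of a subspace $T\le L$. The \emph{Moore matrix} $(x_i^{q^j})_{1\le i\le t,\,0\le j<t}$ is invertible \cite[Lemma 3.51]{LN}. Hence every map $T\to L$ is the restriction of a unique polynomial $\sum_{j<t}a_jx^{q^j}$ with $a_j\in L$. If $W\le L$ is a $k$-subspace, the graphs of the restrictions of these polynomials to $W$ form an LMRD code in $W\oplus L$, the lifted Gabidulin code \cite{KK,SKK}. Its codewords are disjoint from $S=0\oplus L$, and each $t$-subspace disjoint from $S$ lies in exactly one of them.

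A \emph{form} is a homogeneous polynomial over $\F_q$. For every $h\ge\ell$ there is a form of degree $h$ on $\F_q^\ell$ with only the trivial zero, namely the norm of $\F_{q^h}$ restricted to an $\ell$-subspace. A \emph{parallelism} of $\F_q^4$ is a partition of its $2$-subspaces into $q^2+q+1$ spreads, each consisting of $q^2+1$ pairwise disjoint $2$-subspaces. It exists for every $q$ \cite{Den}.

\section{Known constructions and bounds}
\label{sec_known}

Counting $t$-subspaces gives the \emph{packing bound} \cite{WXS}
\begin{equation}\label{eq_packing}
A_q(n,d;k)\le P_q(n,d;k):=\frac{\gauss nt}{\gauss kt}=\frac{q^{tn}}{\prod_{i=0}^{t-1}(q^k-q^i)}\prod_{i=0}^{t-1}\left(1-q^{i-n}\right).
\end{equation}
Equality means that a $q$-Steiner system exists. For fixed $q$, $k$ and $d$, Blackburn and Etzion \cite{BE} showed by a probabilistic argument that $A_q/P_q\to1$ as $n\to\infty$. Keevash, Sah and Sawhney \cite{KSS} proved equality for all $n\ge n_0(q,k)$ satisfying the divisibility conditions. Both results require $n$ to be large in terms of $q$, so they give no information for fixed $n$ and large $q$.

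The lifting step of the linkage construction \cite{GT,ST} gives
\begin{equation}\label{eq_lift}
A_q(n+r,d;k)\ge q^{tr}A_q(n,d;k)\qquad\text{for } r\ge k.
\end{equation}
It was generalized in \cite{CKMP}. For later refinements of this and of the multilevel construction see \cite{FGMW,K1,K2,K3}. For $d=4$ and $n\ge 2k$, the best constructions for all $q$ that we know of exceed the LMRD size by a fraction of order $q^{-4}$ if $k\ge4$, and of order at most $q^{-3}$ if $k=3$ \cite{HK}.

Etzion and Silberstein \cite[Theorem 11]{ES} proved that a CDC with $k=d=4$ containing an LMRD code has at most
\begin{equation}\label{eq_ES}
q^{3(n-4)}+q^{n-6}(q^2+1)\gauss{n-4}{2}+A_q(n-4,4;4)
\end{equation}
codewords. For $n=8$ this equals $q^{12}+q^2(q^2+1)^2(q^2+q+1)+1$. This size is attained \cite{CP,ES} and is the best known lower bound for $q\ge3$. For $q=2$ it equals $4797$, and computer search gave $4801$ \cite{BOW}, to our knowledge later raised to $4802$. For $n=12$, the bounds of \cite{CKMP} are $A_2(12,4;4)\ge19\,676\,797$ and
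\begin{equation}\label{eq_old}
A_q(12,4;4)\ge q^{24}+q^{20}+q^{19}+3q^{18}+2q^{17}+3q^{16}+\cdots .
\end{equation}

\section{Constructions based on exchanging codewords}
\label{sec_exchange}

We delete codewords from a lifted Gabidulin code and rearrange their $3$-subspaces into codewords that meet $S$ in a point. For planes, this is the expurgation--augmentation method of Honold, Kiermaier and Kurz \cite{HKK}, developed further in \cite{AHL,HK}. In this section $k=d=4$, $K=\F_{q^4}$, and $\Tr$ is the trace from $K$ to $\F_q$. Projection always means projection to the first summand. We call two $4$-subspaces \emph{compatible} if they have no common $3$-subspace.

Our first construction uses two known ingredients: a Gabidulin code containing generators of a hyperbolic quadric \cite{CP}, and codewords built from a parallelism \cite{ES}. We exchange generators on $q^2$ quadrics at once and choose the codewords of the second kind so that all of them can be kept.

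\begin{theorem}\label{thm_8}
$A_q(8,4;4)\ge q^{12}+q^2(q^2+1)^2(q^2+q+1)+q^5(q^2+q+1)+1$. In particular, $A_2(8,4;4)\ge5021$.
\end{theorem}

\begin{proof}
In $K\oplus K$ let $S=0\oplus K$, and let $\cL$ consist of the graphs of the $q^{12}$ maps $a_1x^q+a_2x^{q^2}+a_3x^{q^3}$ with $a_i\in K$. Every $3$-subspace disjoint from $S$ lies in exactly one member of $\cL$. For $b\in\F_{q^2}$ put
$$Q_b(x)=bx^{1+q^2}+b^qx^{q+q^3}.$$
If $b\ne0$, this quadratic form on $K$ has the non-degenerate polar form $\Tr(bxy^{q^2})$ and $q^2+1$ singular points. So it is elliptic and vanishes on no $2$-subspace.

The equation $\Tr(xy)=Q_b(x)$ defines a hyperbolic quadric $\cQ_b$ having $S$ as a generator. Recall that two generators belong to the same system exactly when their intersection has even dimension. Let $\cR_b$ be the set of the $q^6$ generators disjoint from $S$. These are the graphs of the maps $a_1x^q+a_2x^{q^2}-a_1^{q^3}x^{q^3}$ with $a_2+a_2^{q^2}=b$, so the sets $\cR_b$ are disjoint subsets of $\cL$. Let $\cN_b$ be the set of the $q^3(q^3+q^2+q+1)$ generators meeting $S$ in dimension $1$. Replace $\cR_b$ by $\cN_b$ for every $b$. This gains $q^5(q^2+q+1)$ codewords.

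The members of $\cN_b$ belong to one system, so they are pairwise compatible. Members of $\cN_b$ and $\cN_{b'}$ with $b\ne b'$ are compatible, since $Q_{b-b'}$ would vanish on the projection of a common $3$-subspace, which has dimension at least $2$. Finally, let $T$ be a $3$-subspace of a member of $\cN_b$ that is disjoint from $S$. The generator through $T$ in the system of $S$ meets $S$ in even dimension at most $1$, so it belongs to $\cR_b$. Hence $T$ lies in no retained member of $\cL$.

Now fix a parallelism of $K$. For $2$-subspaces $\ell,\ell'$ in the same spread, possibly equal, and a bilinear form $h$ on $\ell\times\ell'$, put
$$M(\ell,\ell',h)=\{(x,y)\,:\,x\in\ell,\ \Tr(x'y)=h(x,x')\text{ for all }x'\in\ell'\}.$$
This $4$-subspace projects onto $\ell$ and meets $S$ in $0\oplus\ell'^\perp$, where $\perp$ refers to $\Tr(xy)$. For each ordered pair $(\ell,\ell')$ let $h$ run through a coset $\cH(\ell,\ell')$ of a $2$-dimensional space of forms whose non-zero members are non-degenerate. This gives $q^2(q^2+1)^2(q^2+q+1)$ subspaces. All their $3$-subspaces meet $S$, so they are compatible with the members of $\cL$.

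Suppose that $M(\ell_1,\ell_1',h_1)$ and $M(\ell_2,\ell_2',h_2)$ share a $3$-subspace $T$. If $\dim(T\cap S)=1$, then $\ell_1=\ell_2$ and $\ell_1'\cap\ell_2'\ne0$. If $\dim(T\cap S)=2$, then $\ell_1'=\ell_2'$ and $\ell_1\cap\ell_2\neq0$. In both cases all four subspaces lie in one spread, so $(\ell_1,\ell_1')=(\ell_2,\ell_2')$. Then $h_1-h_2$ is degenerate, and $h_1=h_2$.

Suppose next that $M(\ell,\ell',h)$ and $N\in\cN_b$ share a $3$-subspace $T$. Then $T\cap S=N\cap S=\langle(0,p)\rangle$ with $p\in\ell'^\perp$, and $T$ projects onto $\ell$. Since $N$ is totally singular, it projects into $p^\perp$. So $\ell$ and $\ell'$ both lie in the $3$-subspace $p^\perp$, which forces $\ell=\ell'$. Moreover $h(x,x)=Q_b(x)$ for all $x\in\ell$. It therefore suffices to choose $\cH(\ell,\ell)$ outside
$$\cB=\{h\,:\,\text{there is } b\in\F_{q^2}\text{ with }h(x,x)=Q_b(x)\text{ for all }x\in\ell\}.$$
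The map $b\mapsto Q_b|_\ell$ is injective. So $\cB$ is a hyperplane in the space of bilinear forms on $\ell$, and it contains the alternating forms. The tangent hyperplanes of the quadric $\det h=0$ have equations $h(x_0,x_0')=0$ with $x_0,x_0'\neq0$. If $\cB$ were of this type, the alternating forms would force $x_0'\in\langle x_0\rangle$. Then $Q_b(x_0)=0$ for all $b$, which is false. Hence $\cB$ meets the quadric in a non-degenerate conic. An external line of this conic is a $2$-dimensional space of the required kind. Let $\cH(\ell,\ell)$ be one of its cosets outside $\cB$.

Adding $S$ as a last codeword completes the code.
\end{proof}

For $n=12$ we make many more exchanges, using the multiplicative group of $L=\F_{q^8}$. This requires a substitute for the Frobenius map when $q$ is odd. The map below is equivalent to the scattered polynomial of Csajb\'ok, Marino, Polverino and Zanella \cite[Theorem 7.2]{CMPZ}. We include a short direct proof of this property, which is part (b).

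\begin{lemma}\label{lem_sigma}
There are an $\F_q$-linear bijection $\sigma:L\to L$ and a $K$-linear map $\nu:L\to K$ with kernel $K$ such that:
\begin{itemize}
\item[(a)] $\sigma(1)=1$, and $\sigma(\lambda u)=\lambda^q\sigma(u)$ for all $\lambda\in K$, $u\in L$;
\item[(b)] if $\sigma(\xi u)=\xi\sigma(u)$ with $\xi\in L$ and $u\in L^*$, then $\xi\in\F_q$;
\item[(c)] $\nu(\sigma(u))=\nu(u)^q$ for all $u\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\bar u=u^{q^4}$. If $q$ is even, take $\sigma(u)=u^q$ and $\nu(u)=u+\bar u$.

Let $q$ be odd, let $\Nm$ be the norm from $K$ to $\F_q$, and let $\chi$ be the quadratic character of $K$. Summing over the multiplicative characters $\psi$ of $\F_q$, we have
$$\sum_{\Nm(c)=-1}\chi(c^2+1)=\frac1{q-1}\sum_\psi\psi(-1)\sum_{c\in K^*}\psi(\Nm(c))\chi(c^2+1).$$
Weil's bound \cite[Theorem 5.41]{LN}, for a polynomial with the three roots $0,\pm\sqrt{-1}$, shows that each inner sum has absolute value at most $2q^2$. The left side has $q^3+q^2+q+1$ terms, and none is zero because $\Nm(\pm\sqrt{-1})=1$. So there is $c\in K$ with $\Nm(c)=-1$ such that $c^2+1$ is a non-square in $K$.

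Choose $\iota\in L$ with $\iota^2=c^2+1$, so that $\bar\iota=-\iota$. Put
$$\alpha=\frac{1+c+\iota}2,\qquad\beta=\frac{1-c-\iota}2,\qquad\sigma(u)=\alpha u^q+\beta\bar u^q.$$
Then (a) holds and $\alpha\bar\alpha=-\beta\bar\beta\ne0$. In particular $\alpha\bar\alpha\neq\beta\bar\beta$, so $\sigma$ is bijective. We have $\sigma(\iota)=c\iota^{q-1}\cdot\iota+\iota^{q+1}$, where $c\iota^{q-1}$ and $\iota^{q+1}$ lie in $K$. Since $\Nm(c\iota^{q-1})=1$, there is $\gamma\in K^*$ with $c\iota^{q-1}=\gamma^{q-1}$. Now $\nu(u_1+u_2\iota)=\gamma u_2$, for $u_1,u_2\in K$, satisfies (c).

The equation in (b) reads $\alpha u^q(\xi^q-\xi)=-\beta\bar u^q(\bar\xi^q-\xi)$. Taking norms to $K$ and writing $y=\xi\bar\xi$, $z=\xi+\bar\xi$, we obtain
$$2(y+y^q)=z^{1+q}.$$
The alternating sum of the four conjugates of this equation is $0=(z-z^{q^2})^{1+q}$. Hence $z\in\F_{q^2}$. Then $y+y^q\in\F_q$, so $y\in\F_{q^2}$ as well. Thus $\xi$ is a root of a quadratic polynomial over $\F_{q^2}$ and lies in $K$. By (a), $\xi^q=\xi$.
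\end{proof}

\begin{theorem}\label{thm_12}
$A_q(12,4;4)\ge q^{24}+q^{11}(q^2+1)(q^8-1)+A_q(8,4;4)$.
\end{theorem}

\begin{proof}
In $K\oplus L$ let $S=0\oplus L$, and let $\cL$ consist of the graphs of the $q^{24}$ maps $a_0x+a_1x^q+a_2x^{q^2}$ from $K$ to $L$. The group $E=\{\mu^{1+q}:\mu\in K^*\}$ has order $(q-1)(q^2+1)$ and contains $\F_q^*$. Let $\cR$ be the set of maps
$$f_{r,u,a}(x)=r\big(-\sigma(u)x+ax^q+ux^{q^2}\big),\qquad r\in L^*,\quad u,a\in L,\quad \nu(u)\in E.$$
By Lemma~\ref{lem_sigma}(b), such a map determines $(r,u,a)$ up to replacing it by $(r/\xi,\xi u,\xi a)$ with $\xi\in\F_q^*$. Hence
$$\#\cR=q^{12}(q^2+1)(q^8-1).$$

For $\lambda\in K^*$, considered modulo $\F_q^*$, put $Z_\lambda=\{x\in K:\Tr(x/\lambda^q)=0\}$. These are the $3$-subspaces of $K$. For $f=f_{r,u,a}\in\cR$ call the pair $(f,\lambda)$ \emph{admissible} if $\Tr(\nu(u)^q\lambda^{1+q})\ne0$. If $\nu(u)=\mu^{1+q}$ and $z=\mu^q\lambda$, this trace equals $(z+z^{q^2})^{1+q}$. So each $f\in\cR$ lies in exactly $q^3+q^2$ admissible pairs. For an admissible pair define the \emph{new codeword}
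$$N(f,\lambda)=\Gamma(f|_{Z_\lambda})+\langle(0,r/\lambda)\rangle.$$
We delete the graphs of the maps in $\cR$ from $\cL$ and add all new codewords.

Consider first a $3$-subspace $T\le N(f,\lambda)$ disjoint from $S$. It is the graph of $f(x)+(r/\lambda)\Tr(\theta x)$ on $Z_\lambda$, for some $\theta\in K$. On $Z_\lambda$ we have
$$\Tr(\theta x)=\Tr(\theta x)-\theta^{q^3}\lambda\Tr(x/\lambda^q)=\lambda\big(-w^qx+w'x^q+wx^{q^2}\big),$$
where $w=\theta^{q^2}/\lambda-\theta^{q^3}/\lambda^{q^3}$ and $w'\in K$. Since $\sigma(w)=w^q$ and $\nu(w)=0$, the map $f'=f_{r,u+w,a+w'}$ belongs to $\cR$ and $(f',\lambda)$ is admissible. Moreover $T=\Gamma(f'|_{Z_\lambda})$ and $N(f',\lambda)=N(f,\lambda)$. As $T$ determines $f'$ and $\lambda$, it lies in no retained member of $\cL$ and in no other new codeword.

A new codeword has $q^3$ such subspaces $T$, so it arises from exactly $q^3$ admissible pairs. The number of new codewords is therefore $(1+1/q)\,\#\cR$, and the net gain is $q^{11}(q^2+1)(q^8-1)$.

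Consider now the $3$-subspaces that meet $S$. Let $N=N(f,\lambda)$ and let $(0,p)$ be any generator of $N\cap S$. Scale $\lambda$ so that $p=r/\lambda$, and put $g=f/p$. By Lemma~\ref{lem_sigma}(a), comparing the coefficients of $x$ and $x^{q^3}$ shows that
\begin{equation}\label{eq_AS}
\sigma(g(x))-g(x)=H(x)+\sigma(u)\lambda^{1+q}\Tr(x/\lambda^q)\qquad(x\in K)
\end{equation}
for some polynomial $H(x)=h_1x^q+h_2x^{q^2}$ over $L$. By Lemma~\ref{lem_sigma}(c), the functional $\tau=\Tr\circ\,\nu$ vanishes on the image of $\sigma-1$. Applying it to \eqref{eq_AS} gives
$$\tau(H(x))=-\Tr(\nu(u)^q\lambda^{1+q})\Tr(x/\lambda^q).$$
By admissibility, the equation $\sigma(y)-y=H(x)$ can have a solution only for $x\in Z_\lambda$. For such $x$ the solutions form the set $g(x)+\F_q$, by \eqref{eq_AS} and Lemma~\ref{lem_sigma}(b). Thus
$$N=\{(x,py)\,:\,x\in K,\ y\in L,\ \sigma(y)-y=H(x)\}.$$
If two new codewords share a $3$-subspace meeting $S$, they can be described with the same $p$, and their polynomials $H$ agree on a $2$-subspace of $K$. A non-zero polynomial $h_1x^q+h_2x^{q^2}$ has at most $q$ distinct roots, so the two codewords coincide.

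All codewords so far meet $S$ in dimension at most $1$. We may therefore add $A_q(8,4;4)$ codewords inside $S$.
\end{proof}

\begin{cor}\label{cor_small}
For $n=12$ and for all $n\ge16$ we have
$$A_q(n,4;4)\ge q^{3(n-12)}\left(q^{24}+q^{21}+q^{19}-q^{13}-q^{11}\right),\qquad A_2(n,4;4)\ge5021\cdot2^{3(n-8)}.$$
For $n\in\{8,12\}$ and every $q$, no CDC of size $A_q(n,4;4)$ contains an LMRD code.
\end{cor}

\begin{proof}
The bounds follow from Theorems~\ref{thm_8} and~\ref{thm_12} and from \eqref{eq_lift}. Theorem~\ref{thm_8} exceeds \eqref{eq_ES} for $n=8$. Theorem~\ref{thm_12} exceeds \eqref{eq_ES} for $n=12$ whenever $q^5(q^2-1)(q-1)>q^7-1$, that is, for $q\ge3$. For $q=2$ we have $A_2(12,4;4)\ge20\,566\,016$, while \eqref{eq_ES} is at most $20\,238\,093$ because $A_2(8,4;4)\le6477$.
\end{proof}

This improves the bounds of \cite{CKMP} for $A_q(12,4;4)$ and $A_q(16,4;4)$ for every $q$. The first inequality does so for $q\ge3$ and the second for $q=2$.

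\section{Lifting all subspaces of a smaller space}
\label{sec_all}

In \eqref{eq_lift} each codeword of a given CDC is lifted to many graphs, so the proportion of uncovered $t$-subspaces is inherited from that CDC. We now lift every $k$-subspace $U$ of $L=\F_{q^s}$, $s\ge k$. To avoid collisions we attach a \emph{label} to each graph over a $t$-subspace $T$, and arrange that $T$ and the label determine $U$.

Reducing the index of a design by vector space labels goes back to Wilson \cite{Wil}. Letting each $t$-subspace select one of several possible blocks is also a feature of the randomized template in \cite{KSS}. What makes our construction uniform in $q$ is that the labels are polynomials of bounded degree in the coordinates of $T$. The first two lemmas provide these polynomials.

\begin{lemma}\label{lem_select}
For all $\ell,r\ge1$ there are forms $y_1,\dots,y_r$ on $(\F_q^\ell)^r$, of a common degree depending only on $\ell$ and $r$, such that $\sum_jy_j(z_1,\dots,z_r)z_j\ne0$ whenever the vectors $z_1,\dots,z_r\in\F_q^\ell$ are not all zero.
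\end{lemma}

\begin{proof}
Let $r=2$. Identify $\F_q^\ell$ with $\F_{q^\ell}$, choose $\eta\in\F_{q^{2\ell}}\setminus\F_{q^\ell}$, and let $\Nm$ be the norm from $\F_{q^{2\ell}}$ to $\F_q$. The form $y_1(z_1,z_2)=\Nm(z_1+\eta z_2)$ has degree $2\ell$ and only the trivial zero. Let $a(X,Y)=\Nm(X+\eta Y)$ be the corresponding binary form. Choose an irreducible binary form $F$ of degree $2\ell+1$ that is monic in $X$, and write $F=Xa+Yb$.

Each monomial of $b(X,Y)\Nm(w)$ has degree $2\ell$ in $(X,Y)$ and degree $2\ell$ in the coordinates $w_i$ of $w\in\F_q^\ell$. So it is a product of $2\ell$ factors of the shape $Xw_i$ or $Yw_i$. Hence there is a form $y_2$ of degree $2\ell$ with $y_2(Xw,Yw)=b(X,Y)\Nm(w)$.

If $z_1,z_2$ are independent, then $y_1z_1+y_2z_2\neq0$ because $y_1\ne0$. Otherwise $(z_1,z_2)=(x_1w,x_2w)$ with $w\neq0$ and $(x_1,x_2)\in\F_q^2\setminus\{0\}$, and
$$y_1z_1+y_2z_2=F(x_1,x_2)\Nm(w)\,w\ne0.$$

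For general $r$, append zero vectors until their number is $2^l$, and combine the vectors in pairs in $l$ rounds. The resulting coefficients are forms of degree $(2\ell+1)^l-1$.
\end{proof}

A \emph{Pl\"ucker vector} of a $t$-subspace $T\le\F_q^k$ is the exterior product $\omega\in\bigwedge^t\F_q^k$ of a basis of $T$.

\begin{lemma}\label{lem_frame}
Let $1\le t<k$. There is an integer $D$, depending only on $k$ and $t$, and there are maps $v_1,\dots,v_k:\bigwedge^t\F_q^k\to\F_q^k$ given by forms of degree $D$, with the following property. If $\omega$ is a Pl\"ucker vector of $T$, then $v_1(\omega),\dots,v_k(\omega)$ is a basis of $\F_q^k$ whose first $t$ members span $T$. For $t=k-1$ one may take $D=k-1$.
\end{lemma}

\begin{proof}
We construct the $v_i$ in turn, allowing different degrees at first. Suppose that $v_1,\dots,v_i$ have been found, where $0\le i<k$. If $i<t$, let $w_1,\dots,w_r$ be the contractions of $\omega$ with the standard basis of $\bigwedge^{t-1}(\F_q^k)^*$. They are linear in $\omega$ and span $T$. If $i\ge t$, let $w_1,\dots,w_r$ be the unit vectors of $\F_q^k$.

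In both cases the vectors $z_j=v_1\wedge\dots\wedge v_i\wedge w_j$ are not all zero, and they are given by forms in $\omega$ of a common degree. Apply Lemma~\ref{lem_select} and put $v_{i+1}=\sum_jy_j(z_1,\dots,z_r)w_j$. Then $v_1\wedge\dots\wedge v_{i+1}\ne0$, and $v_{i+1}\in T$ if $i<t$.

All degrees depend only on $k$ and $t$. Let $D$ exceed each of them by at least $\binom kt$, and multiply $v_i$ by a form of degree $D-\deg v_i$ with only the trivial zero.

If $t=k-1$, identify $\F_q^k$ with $\F_{q^k}$ and let $\Tr$ be its trace to $\F_q$. Then $T=\{x:\Tr(wx)=0\}$, where $w\neq 0$ depends linearly on $\omega$. Choose a basis $b_1,\dots,b_k$ whose first $k-1$ members have trace zero. Put $v_i=b_iw^qw^{q^2}\cdots w^{q^{k-1}}$, which is $b_i/w$ times the norm of $w$.
\end{proof}

Put $e=k-t$. For a $t$-subspace $T\le L$ there are unique elements $X_{ij}(T)\in L$ such that
\begin{equation}\label{eq_X}
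x^{q^i}=\sum_{j=0}^{t-1}X_{ij}(T)\,x^{q^j}\qquad(x\in T,\ t\le i<k).
\end{equation}
For a polynomial $\Phi$ over $L$ in the $te$ indeterminates $X_{ij}$, we write $\Phi(T)$ for its value at these elements. The next lemma realizes any such polynomial as a label.

\begin{lemma}\label{lem_label}
Let $\Delta\ge1$ and $m=\binom{te+\Delta}{\Delta}-1$. One can assign a label $c(T,h)\in L$ to each $t$-subspace $T\le L$ and each $h\in\Hom(T,L^m)$, and a set $\cF_\Phi\subseteq\Hom(L,L^m)$ of size $q^{s(tm-1)}$ to each polynomial $\Phi$ of degree at most $\Delta$, so that for every $T$:
\begin{itemize}
\item[(a)] $c(T,f|_T)=\Phi(T)$ for all $f\in\cF_\Phi$;
\item[(b)] distinct members of $\cF_\Phi$ have distinct restrictions to $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Index the coordinates of $L^m$ by the set $\cM$ of non-constant monomials of degree at most $\Delta$. For each $\mu\in\cM$ fix a factorization $\mu=X_{i(\mu)j(\mu)}\,\mu^-$. Write the $\mu$-coordinate of $h\in\Hom(T,L^m)$ as $\sum_{j<t}h_{\mu,j}x^{q^j}$, and define
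$$c(T,h)=\sum_{\mu\in\cM}h_{\mu,j(\mu)}\,\mu^-(T).$$
To $(a,b)\in L^{tm}\times L^m$ associate the map $f_{a,b}:L\to L^m$ with $\mu$-coordinate
$$\sum_{j<t}a_{\mu,j}x^{q^j}+b_\mu x^{q^{i(\mu)}},$$
and the polynomial
$$\Phi_{a,b}=\sum_{\mu\in\cM}\big(a_{\mu,j(\mu)}\,\mu^-+b_\mu\,\mu\big).$$
Put $\cF_\Phi=\{f_{a,b}:\Phi_{a,b}=\Phi\}$. The $L$-linear map $(a,b)\mapsto\Phi_{a,b}$ is onto the space of polynomials of degree at most $\Delta$, which has dimension $m+1$ over $L$. So each fibre has $q^{s(tm-1)}$ elements.

By \eqref{eq_X}, the restriction $h=f_{a,b}|_T$ has coefficients
$$h_{\mu,j}=a_{\mu,j}+b_\mu X_{i(\mu)j}(T).$$
This gives (a).

For (b) and the size of $\cF_\Phi$, it suffices to show that $\Phi_{a,b}=0$ and $h=0$ imply $(a,b)=0$. Since $h=0$, we have $a_{\mu,j}=0$ for all $j$ whenever $b_\mu=0$. Suppose that some $b_\mu$ is non-zero, and choose such a $\mu$ of largest degree. Then $a_{\rho,j}=0$ for all monomials $\rho$ of larger degree. So the coefficient of $\mu$ in $\Phi_{a,b}$ is $b_\mu\neq0$, a contradiction.
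\end{proof}

\begin{theorem}\label{thm_main}
For all $k$ and $d$ there is an integer $C=C(k,d)$ with the following property. If $q$ is any prime power, $s\ge k$, and $n=Cs$ or $n\ge Cs+k$, then
\begin{equation}\label{eq_main}
A_q(n,d;k)\ge\frac{q^{tn}}{\prod_{i=0}^{t-1}(q^k-q^i)}\prod_{i=0}^{k-1}\left(1-q^{i-s}\right).
\end{equation}
For $d=4$ one may take $C=\binom{2k-2}{k-1}$.
\end{theorem}

\begin{proof}
Take $D$ from Lemma~\ref{lem_frame}, and apply Lemma~\ref{lem_label} with $\Delta=D\min\{t,e\}$. Put $C=1+em$. For $d=4$ we have $e=1$ and $t=\Delta=k-1$, which gives the stated value of $C$. By \eqref{eq_lift} we may assume that $n=Cs$. The ambient space is $L\oplus(L^m)^e$.

Fix a basis of each $t$-subspace $T\le L$. Let $M_T$ be its Moore matrix and $\delta(T)=\det M_T$. Fix also a basis of each $k$-subspace $U\le L$, with Moore matrix $M_U$, and use it to identify $U$ with $\F_q^k$. If $T\le U$, let $B\in\F_q^{t\times k}$ express the basis of $T$ in that of $U$, and let $\omega$ be the Pl\"ucker vector formed by the maximal minors of $B$. By \eqref{eq_X},
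$$B=M_T\,(I_t\mid X(T)^\top)\,M_U^{-1},\qquad X(T)=(X_{ij}(T))\in L^{e\times t}.$$
By the Cauchy--Binet formula, the coordinates of $\omega/\delta(T)$ are polynomials in the $X_{ij}(T)$ of degree at most $\min\{t,e\}$, whose coefficients depend only on $U$. The maps $v_i$ are homogeneous of degree $D$. Hence there are polynomials $\Psi_{U,1},\dots,\Psi_{U,k}$ over $L$, of degree at most $\Delta$, such that
\begin{equation}\label{eq_Psi}
\delta(T)^D\,\Psi_{U,i}(T)=v_i(\omega)\in U\qquad\text{for all $t$-subspaces }T\le U.
\end{equation}

Now choose:
\begin{itemize}
\item a $k$-subspace $U\le L$;
\item a matrix $G\in\F_q^{k\times e}$ whose last $e$ rows are independent;
\item for $1\le l\le e$, a map $f_l\in\cF_{\Phi_l}$, where $\Phi_l=\sum_iG_{il}\Psi_{U,i}$.
\end{itemize}
The corresponding codeword is $\{(x,f_1(x),\dots,f_e(x)):x\in U\}$.

We claim that any $t$-subspace of this codeword determines all the choices. Such a subspace is the graph of $(h_1,\dots,h_e)$, where $h_l=f_l|_T$ for some $t$-subspace $T\le U$. It determines $T$, the $h_l$, and hence the elements $u_l=\delta(T)^Dc(T,h_l)$ of $L$. By Lemma~\ref{lem_label}(a) and \eqref{eq_Psi},
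$$u_l=\sum_{i=1}^kG_{il}\,v_i(\omega).$$
By Lemma~\ref{lem_frame} and the condition on $G$, we have $U=T+\langle u_1,\dots,u_e\rangle$, so $U$ is determined. The $v_i(\omega)$ form a basis of $U$, so $G$ is determined. Finally, Lemma~\ref{lem_label}(b) determines the $f_l$.

Thus different choices give codewords at distance at least $d$. Since $se(tm-1)=tn-sk$, their number is
$$\gauss sk\cdot\prod_{i=t}^{k-1}(q^k-q^i)\cdot q^{tn-sk},$$
which equals the right side of \eqref{eq_main}.
\end{proof}

\begin{cor}\label{cor_main}
For all $q$ and all $n\ge k$,
$$\left(1-q^{2k+1-n/C}\right)P_q(n,d;k)\le A_q(n,d;k)\le P_q(n,d;k).$$
If $n=C(k+\tfrac d2)$ or $n\ge C(k+\tfrac d2)+k$, then, as $q\to\infty$,
$$A_q(n,d;k)=q^{t(n-k)}\left(1+q^{-d/2}+O\big(q^{-d/2-1}\big)\right).$$
\end{cor}

\begin{proof}
Put $s=\lfloor(n-k)/C\rfloor$, so that $k-s\le2k+1-n/C$. If $s<k$, the lower bound is trivial. Otherwise compare \eqref{eq_main} with \eqref{eq_packing}, using $\prod_{i<k}(1-q^{i-s})\ge1-q^{k-s}$. For the second statement take $s=k+\tfrac d2$ and expand both bounds, noting that $k-(t-1)=\tfrac d2$.
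\end{proof}

For example,
\begin{align*}
A_q(n,4;3)&=q^{2n-6}+q^{2n-8}+O(q^{2n-9})&&\text{for } n=30\text{ and } n\ge33,\\
A_q(n,4;4)&=q^{3n-12}+q^{3n-14}+O(q^{3n-15})&&\text{for } n=120\text{ and } n\ge124.
\end{align*}
Each further term of the packing bound is matched by increasing $n$ by $C$.

Partial spreads show the limits of such a statement. Beutelspacher \cite{Beu} proved that $A_q(n,2k;k)=\frac{q^n-q}{q^k-1}-q+1$ for $n\equiv1\pmod k$, $n>2k$. So the relative error in Corollary~\ref{cor_main} cannot in general be smaller than $q^{-n}$. Moreover $A_q(2k+1,2k;k)=q^{k+1}+1$, so the second statement of the corollary cannot hold for all $n\ge2k$.

Our constant $C$ is large. In particular, Theorem~\ref{thm_main} does not improve the bounds of \cite{CKMP} for $A_q(3k,4;k)$, $k\ge5$, or for $A_q(6k,2k;2k)$. It also leaves some $t$-subspaces uncovered, namely those meeting $0\oplus(L^m)^e$ and those with $\dim(T+\langle u_1,\dots,u_e\rangle)<k$. We have not been able to settle either of the following questions.

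\begin{prob}
Is there a threshold $n_0(k)$, independent of $q$, such that $A_q(n,d;k)=P_q(n,d;k)$ for all $n\ge n_0(k)$ satisfying the divisibility conditions? Is $A_q(12,4;4)-q^{24}$ of order $q^{22}$?
\end{prob}

\end{document}
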